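\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dpi}{\mathrm{D}_\pi}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
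\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Stability conditions and the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived McKay correspondence for a projective Gorenstein threefold quotient $M/G$ carries the large volume stability conditions of the orbifold into the distinguished component of the stability manifold of the $G$-Hilbert scheme. The same holds in any dimension when the resolution has fibres of dimension at most two, for example for the Hilbert scheme of three points on a surface. Both statements follow from a theorem on the stability conditions attached to a relative tilting bundle.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland stability conditions are now known to exist on every smooth complex projective variety $X$. Building on \cite{Liu21,Pol07}, Chunyi Li \cite{Li26} constructed a family $\sigma_z$ on projective space, indexed by $z=b+ia$ with $a>0$, and proved that it restricts to a family $\sigma^X_z$ on $X$ when $a$ is large. Cheng and Feyzbakhsh \cite{CF26} bounded the variation of $\sigma_z$ in terms of $z$, and identified $\sigma_z^X$ with a double tilt when $X$ is a threefold. By \cite{LLL26} and \cite[Theorem~4.2]{Che26}, the $\sigma^X_z$ with $a\gg0$ have the support property for the whole numerical Grothendieck group and determine one connected component
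\[
\Stab^\dagger(X)\subset\Stab(X),
\]
independent of the embedding. There can be infinitely many other components, already on a quintic threefold \cite{Nor26}.

One should therefore ask whether the derived equivalences of birational geometry respect $\Stab^\dagger$. Mirror symmetry predicts that an orbifold and its crepant resolution are two limits in one connected K\"ahler moduli space. Results of this kind are known for compactly supported objects on local models, such as $[\CC^3/\mu_3]$ \cite{BM11} and threefold flops \cite{Tod08,HW23}. See \cite{LR22} for orbifold surfaces and \cite{Cho26} for related work on resolutions. On a projective variety one must also control objects of full support, along a path on which the exceptional curves shrink to volume zero. Our first result does this.

Let a finite group $G$ act faithfully on a smooth projective variety $M$. Embed $M$ by the complete linear system of a very ample line bundle which is the pullback of a very ample line bundle on $M/G$. Then $\sigma^M_z$ is $G$-invariant, and so it induces a stability condition $\sigma_z^{G}$ on $\Db([M/G])$ \cite{Pol07,MMS09}. Let $X$ be the component of $G\text{-Hilb}(M)$ containing the free orbits, and let
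\[
\Xi\colon\Db(X)\to\Db([M/G])
\]
be the functor defined by the universal family.

\begin{theorem}[= Theorem~\ref{thm:mckay}]\label{intro1}
Suppose that $X$ is smooth, that $\Xi$ is an equivalence, and that the fibres of $X\to M/G$ have dimension at most two. Then $\Xi^{-1}(\sigma^G_z)\in\Stab^\dagger(X)$ for $a\gg0$.
\end{theorem}

By the theorems of Bridgeland--King--Reid \cite{BKR01} and Haiman \cite{Hai01}, the hypotheses hold in each of the following cases:
\begin{enumerate}
\item $\dim M=3$ and every stabiliser acts on the tangent space through $\mathrm{SL}_3(\CC)$;
\item $M$ is a holomorphic symplectic fourfold, $G$ preserves the symplectic form, and $X$ is a crepant resolution of $M/G$;
\item $X=S^{[2]}$ or $S^{[3]}$, for any smooth projective surface $S$.
\end{enumerate}
In (1) the stabilisers are arbitrary, and no hard Lefschetz condition is imposed. Stability conditions on Hilbert schemes of certain surfaces were constructed through $\Xi$ in \cite{LMPSZ}.

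Theorem~\ref{intro1} is a case of a statement about noncommutative resolutions. Let $\pi\colon X\to\PP^\ell$ be a morphism and let $V$ be a relative tilting bundle (Definition~\ref{def:tilting}). In Theorem~\ref{thm:exist} we construct, for $a\gg0$, a stability condition $\sigma^V_z$ on $X$ for which the phases of $E$ agree, up to $O(1/a)$, with the $\sigma_z$-phases of $\pi_*(V\otimes E)$. It plays the role of a large volume stability condition for the sheaf of algebras $\pi_*\mathcal End(V)$.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{intro2}
Suppose that the fibres of $\pi$ have dimension at most two, that $V$ is relatively globally generated, and that $\cO_X$ is a direct summand of $V$. Then $\sigma^V_z\in\Stab^\dagger(X)$ for $a\gg0$.
\end{theorem}

Here $\dim X$ is arbitrary, $\pi$ need not be flat or birational, and the two-dimensional fibres may move in families. The theorem also applies to the tilting bundles of Van den Bergh \cite{VdB04}. Walls are locally finite, and twisting by a character of $G$ fixes $\sigma_z^G$, so we obtain the following consequence.

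\begin{corollary}
In the setting of Theorem~\ref{intro1}, the semistable objects of any numerical class at large volume on $[M/G]$ and on $X$ are related by finitely many wall-crossings. The autoequivalences of $\Db(X)$ given by the characters of $G$ preserve $\Stab^\dagger(X)$.
\end{corollary}

On objects supported in the fibres of $\pi$, the path we need is provided by Bridgeland's description of geometric stability conditions on surfaces. The work lies in lifting it to $\Db(X)$. This rests on an inequality for all semistable objects (Proposition~\ref{prop:key}), which we prove by letting the volume of the base tend to infinity. A sequence of counterexamples would converge to a semistable module, of real dimension, in an abstract abelian category. Such a module cannot have many points as quotients or as submodules, and this determines the sign of its two-dimensional part.

We do not know how to treat fibres of dimension three or more. In particular, the case of $S^{[n]}$ with $n\ge4$ is not settled here.

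\section{Stability conditions over a projective base}

In this section the fibres of $\pi$ may have any dimension. We first collect the facts we use about deformations and about the family $\sigma_z$. We then show that a stability condition satisfying the Li condition along the base is determined by its central charge and its restriction to the fibres, and that the volume of the base can be increased. Finally, we construct $\sigma^V_z$.

Unless stated otherwise, varieties are smooth and projective over $\CC$ and functors are derived. We write $\Stab(X)$ for the space of stability conditions with the support property with respect to $\Lambda=\mathrm K_{\rm num}(X)$.

\subsection{Deformations and the family $\sigma_z$}
We denote by $\phi^\pm(E)$ the extreme phases of $E$, by $m(E)$ its mass, and by $d$ the distance between slicings. The notation $\phi_\sigma\le\phi_\tau$ means that $\phi_\sigma^\pm(E)\le\phi^\pm_\tau(E)$ for all $E\neq0$. It is equivalent to $\cP_\sigma(\ge\phi)\subset\cP_\tau(\ge\phi)$ for all $\phi$, and also to $\cP_\tau(\le\phi)\subset\cP_\sigma(\le\phi)$ for all $\phi$. Let $\sigma=(Z,\cP)$ be a stability condition.

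\begin{enumerate}
\item[(D1)] Let $e\le1/10$. If $|W-Z|<\sin(\pi e)|Z|$ on semistable objects, then the segment from $Z$ to $W$ lifts to a path from $\sigma$ staying within distance $e$ \cite[Theorem~7.1]{Bri07}. We call the endpoint a \emph{small deformation} of $\sigma$. It depends continuously on $\sigma$ and $W$.
\item[(D2)] Let $Q$ be a quadratic form on $\Lambda_\RR$ which is non-negative on semistable objects. A path of central charges starting at $Z$, on whose kernels $Q$ is negative definite, lifts to a path from $\sigma$. Along it $Q$ remains non-negative on semistable objects \cite[Theorem~1.2]{Bay19}.
\item[(D3)] Two pre-stability conditions $\sigma,\tau$ with the same central charge and $d(\sigma,\tau)\le1$ are equal; see \cite[Lemma~6.4]{Bri07} and \cite{FLZ22}.
\end{enumerate}
To see (D3), let $E\in\cP_\sigma(0)$, and let $B$ be its part of positive $\tau$-phase. Then $B$ lies in $\cP_\tau(0,1]\cap\cP_\sigma(-1,0]$, so $B=0$. The part of negative phase vanishes in the same way.

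The sum of $|\Im Z|$ over the Harder--Narasimhan (HN) factors of an object is subadditive in exact triangles, by the long exact sequence of cohomology in $\cP(0,1]$. The same is true for $|\Re Z|$. Hence an iterated extension of objects $E_i$ has mass at most $2\sum m(E_i)$.

For $z=b+ia\in\QQ(i)$ with $a>0$, Li's stability condition $\sigma_z=(Z_z,\cP_z)$ on $\PP^\ell$ has central charge
\[
Z_z(B)=-\int_{\PP^\ell}e^{-zh}\ch(B),\qquad h=c_1(\cO(1)).
\]
Points are stable of phase one, and $\Coh(\PP^\ell)\subset\cP_z(1-\ell,1]$. Points are also stable of phase one for the restrictions $\sigma^X_z$ \cite{LLL26}. We use the following result of Cheng--Feyzbakhsh.

\begin{theorem}[{\cite[Theorem~2.4, Remark~2.6 and proof of Corollary~2.9]{CF26}}]\label{thm:CF}
We have $\sigma_z\otimes\cO(1)=\sigma_{z+1}$. For $B\ne0$, the functions $\phi_z^\pm(B)$ and $\log m_z(B)$ are Lipschitz in $z$ for the hyperbolic metric, with a constant depending only on $\ell$.
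\end{theorem}

Thus twisting by $\cO(k)$ changes phases and the logarithm of the mass by $O(|k|/a)$. Moreover, the polynomial $x\mapsto Z_{z+x}(B)$ is $O(m_z(B))$ on $[0,a]$, and its coefficients therefore satisfy
\begin{equation}\label{eq:cauchy}
\Bigl|\int_{\PP^\ell}h^je^{-zh}\ch(B)\Bigr|\le C\,a^{-j}m_z(B).
\end{equation}

\subsection{The Li condition along the base}
Fix a morphism $\pi\colon X\to\PP^\ell$ with $\ell\ge1$, and put $H=\pi^*\cO(1)$. Let $\Dpi\subset\Db(X)$ be the category of objects supported on finitely many fibres. We say that $\sigma$ satisfies \eqref{L} with constant $c\in(0,1)$ if
\begin{equation}\label{L}\tag{L}
\phi^\pm(E\otimes H)\le\phi^\pm(E)+1-c\qquad\text{for all }E\ne0.
\end{equation}
By the Koszul complex, $H$ is an iterated extension of copies of $H^{-j}[j]$ with $j\ge0$. So \eqref{L} implies the Bayer property $\phi^\pm(E)\le\phi^\pm(E\otimes H)$.

\begin{lemma}\label{lem:closed}
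If $\sigma$ satisfies \eqref{L}, then it restricts to a stability condition on $\Dpi$.
\end{lemma}
\begin{proof}
Let $E\in\Dpi$, and choose a linear form $s$ such that $s\colon E\to E\otimes H$ is invertible. Let $B\to E$ be the part of phase $>\phi$. By the Bayer property, $B\otimes H\to E\otimes H\cong E$ factors through $B$, and this gives a left inverse of $s\colon B\to B\otimes H$. By Krull--Schmidt, $s$ is invertible on $B$. The image of the support of $B$ in $\PP^\ell$ misses a hyperplane, so it is finite.
\end{proof}

The next argument is a relative form of the inductions on hyperplane sections in \cite{FLZ22,LMPSZ}.

\begin{proposition}\label{prop:unique}
Suppose that $\sigma$ and $\tau$ satisfy \eqref{L}, have the same central charge, and agree on $\Dpi$. Then $\sigma=\tau$.
\end{proposition}
\begin{proof}
We argue by induction on $\dim\pi(X)$, allowing $X$ to be disconnected and the lattice to be arbitrary. The case of dimension zero is the hypothesis. Let $D$ be the preimage of a general hyperplane. By \eqref{L}, tensoring with $\cO_D$ does not lower phases, so both stability conditions restrict to $D$ \cite[Corollary~2.2.2]{Pol07}. The restrictions agree by induction.

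Let $B\in\cP_\tau(\psi)$ and $E\in\cP_\sigma(\phi)$ with $\psi>\phi+1$. By (D3) and symmetry, it is enough to prove $\Hom(B,E)=0$. For $k\ge0$, the object $E\otimes H^{-k}\otimes\cO_D$ has $\sigma$-phases at most $\phi+1$, hence also $\tau$-phases at most $\phi+1$. It follows that $\Hom(B,E\otimes H^{-k})\to\Hom(B,E)$ is onto for all $k\ge0$.

Put $F=\pi_*\mathcal Hom(B,E)$. For $p\in\PP^\ell$, the Koszul complex and \eqref{L} show that $B\otimes\pi^*\cO_p\in\Dpi$ has phases at least $\psi$. Hence $\Hom(\cO_p,F[j])=0$ for $j\le0$, and the Grothendieck dual of $F$ lies in negative degrees. Serre duality and Serre vanishing now give $\Hom(B,E\otimes H^{-k})=H^0(F(-k))=0$ for $k\gg0$.
\end{proof}

To increase the volume of the base, we interpolate between a stability condition and its twist by $H$. Linear interpolation between ordered stability data is studied in \cite{Li25}.

\begin{proposition}\label{prop:raise}
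Let $\tau=(Z,\cP)\in\Stab(X)$ satisfy \eqref{L} with constant $c$. Let $\lambda\in\CC^*$ have argument $\pi c$, and put $w=\lambda/(1-\lambda)$. Then the component of $\tau$ contains a stability condition which satisfies \eqref{L} with the same constant, agrees with $\tau$ on $\Dpi$, and has central charge
\[
E\longmapsto Z(E)-w\bigl(Z(E\otimes H)-Z(E)\bigr).
\]
\end{proposition}
\begin{proof}
Write $\tau_0=\tau$. Let $\tau_\infty$ have central charge $W=-\lambda Z(-\otimes H)$ and phases $\phi^\pm_\infty(E)=\phi^\pm_0(E\otimes H)+c-1$. Then
\[
\phi_0+c-1\le\phi_\infty\le\phi_0 .
\]
Fix a Euclidean norm on $\Lambda_\RR$. For $\tau$-semistable $E$, the ratio $W(E)/Z(E)$ has argument in $[\pi(c-1),0]$. The support properties bound $|W(E)|$ and $|Z(E)|$ below by a multiple of $\|E\|$. For $\frac12-c<\beta<\frac12$ and small $\delta>0$, the form
\[
\Re\bigl(e^{i\pi\beta}W\overline Z\bigr)-\delta\|\cdot\|^2
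\]
is therefore non-negative on $\tau$-semistable objects. It is negative definite on the kernel of $Z_s=Z+sW$ for $s\ge0$. So (D2) gives a path $\tau_s$, $s\in[0,1]$. Letting $\beta\to\frac12$, we obtain
\begin{equation}\label{eq:sign}
\Im(W\overline Z)\le0\quad\text{on $\tau_s$-semistable objects.}
\end{equation}

We claim that $\phi_\infty\le\phi_s\le\phi_0$. This is a closed condition, and it holds at $s=0$. To see that it is open, we assume that it holds up to an error $e<c/2$ and prove it exactly.

Suppose that $E\in\cP_\infty(\ge\phi)$ has last $\tau_s$-factor $F$ of phase $\psi<\phi$. The fibre of $E\to F$ has $\tau_\infty$-phases greater than $\psi-e+c-1$. Hence $F\in\cP_\infty(\psi,\psi+e]$, and $\Im(W\overline{Z_s})(F)>0$. This contradicts \eqref{eq:sign}. Next suppose that $E\in\cP_0(\le\phi)$ has first $\tau_s$-factor $B$ of phase $\psi>\phi$. The cone of $B\to E$ has $\tau_0$-phases less than $\psi+e+1-c$. Hence $B\in\cP_0[\psi-e,\psi)$, and $\Im(Z\overline{Z_s})(B)<0$. This also contradicts \eqref{eq:sign}, and the claim follows.

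In particular,
\[
\phi_1^\pm(E\otimes H)\le\phi_0^\pm(E\otimes H)=\phi_\infty^\pm(E)+1-c\le\phi^\pm_1(E)+1-c .
\]
Use the action of $\CC$ to divide the central charge of $\tau_1$ by $1-\lambda$, whose argument lies in $(\pi(c-1),0)$. The result is within distance $1-c$ of $\tau$ and has the same central charge on $\Dpi$. It agrees with $\tau$ there by (D3).
\end{proof}

\subsection{Relative tilting bundles}

\begin{definition}\label{def:tilting}
A vector bundle $V$ on $X$ is a \emph{relative tilting bundle} if $\cA=\pi_*\mathcal End(V)$ is a sheaf and the bundles $V\otimes H^k$, $k\in\mathbb Z$, generate $\Db(X)$ as a thick subcategory. A vector bundle is \emph{admissible} if, locally on $\PP^\ell$, it is a summand of a direct sum of copies of $V$.
\end{definition}

The dual $V^\vee$ is then tilting too. The functors $\Phi=\pi_*(V\otimes-)$ and $\Psi=\pi_*(V^\vee\otimes-)$ identify $\Db(X)$ with the bounded derived categories of coherent left and right $\cA$-modules. Since $X$ is smooth, truncating a long resolution of $\Psi(Q)$ by sums of modules $\cA(k)$ gives the following property.

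\begin{enumerate}
\item[(R)] Every $Q\in\Db(X)$ is a summand of a bounded complex whose terms are sums of bundles $V\otimes H^k$. If $\Psi(Q)$ is a sheaf, the complex can be taken in degrees $\le0$. Dually, if $\Phi(Q^\vee)$ is a sheaf, it can be taken in degrees $\ge0$.
\end{enumerate}
Both refinements apply to admissible bundles. High syzygies in these resolutions are locally projective, so admissible bundles generate $\mathrm K(X)$. For $\kappa\in\mathrm K(X)\otimes\CC$ we put
\[
Z_z^\kappa(E)=Z_z\bigl(\pi_*(\kappa\otimes E)\bigr).
\]

Polishchuk's criterion for inducing a stability condition along $\Phi$ need not hold, because $\cA$ need not be globally generated. It holds up to a small error, which is enough. A similar correction is used for Brauer twists in \cite{ZLi26}.

\begin{theorem}\label{thm:exist}
For $a\gg0$ there is $\sigma_z^V\in\Stab(X)$ with central charge $Z^V_z$ such that
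\[
\phi^\pm_{\sigma^V_z}(E)=\phi_z^\pm(\Phi E)+O(1/a),
\]
uniformly in $E$. These stability conditions satisfy \eqref{L} and lie in one connected component. For each $\kappa$, we have $|Z_z^\kappa|\le C_\kappa|Z_z^V|$ on semistable objects, with $C_\kappa$ independent of $z$.
\end{theorem}
\begin{proof}
The functor $\Phi$ has left adjoint $\Phi^*=V^\vee\otimes\pi^*(-)$, and $\Phi\Phi^*=\cA\otimes-$. Resolving $\cA$ by sums of line bundles, we see that $\Phi\Phi^*$ lowers phases by at most $\eta=O(1/a)$. Put
\[
\cV_\phi=\{E:\Phi E\in\cP_z(\le\phi)\},\qquad \cU_\phi={}^\perp\cV_\phi .
\]
We first show that this pair defines a $t$-structure with $\Phi(\cU_\phi)\subset\cP_z(>\phi-\eta)$.

Starting from $E_0=E$, let $B_k\to\Phi E_k\to C_k$ be the truncation at $\phi$, and let $E_{k+1}$ be the cone of $\Phi^*B_k\to E_k$. If $B'_k$ is the cone of $B_k\to\cA\otimes B_k$, we have a triangle
\[
B'_k\xrightarrow{u_k}C_k\to\Phi E_{k+1},\qquad \phi^-_z(B'_k)\ge\phi_z^-(B_k)-\eta .
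\]
Take cohomology in the heart $\cP_z(\phi-\frac12,\phi+\frac12]$. If $u_k\neq0$, the image $J$ of $\cH^0(u_k)$ is a nonzero object of $\cP_z(\phi-\eta,\phi]$, and $\cH^0(C_{k+1})$ is a quotient of $\cH^0(C_k)/J$. As $Z_z$ has discrete image, the non-negative number $\Re\bigl(e^{-i\pi\phi}Z_z(\cH^0C_k)\bigr)$ then drops by a definite amount. So some $u_k$ vanishes.

From that point on, all the $u_k$ vanish, $C_k$ is constant, and $\phi_z^-(B_k)\to\infty$. For large $k$, a standard truncation of the complex of $\cA$-modules $\Phi E_k$ gives a triangle $E'\to E_k\to E''$ with $\Phi E'=B_k$ and $\Phi E''=C_k$. Here $E'\in\cU_\phi$ for degree reasons. The fibre of $E\to E''$ is an iterated extension of $E'$ and the $\Phi^*B_j$, which proves our assertion.

For $x<y$, let $E_{(x,y]}\in\cU_x\cap\cV_y$ be the corresponding truncation of $E$. Its image under $\Phi$ lies in $\cP_z(x-\eta,y]$. The central charge is additive and discrete. Hence, in any partition of a fixed interval of length $1/4$, the number of nonzero truncations of $E$ is bounded. So the truncations of $E$ jump at only finitely many points, and the categories
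\[
\mathcal Q(\phi)=\bigcap_{e>0}\cU_{\phi-e}\cap\cV_{\phi+e}
\]
form a slicing with $\Phi\mathcal Q(\phi)\subset\cP_z[\phi-\eta,\phi]$. For the same reason, $\mathcal Q(I)$ has finite length whenever $I$ has length less than $1-2\eta$.

The proof of \cite[Theorem~7.1]{Bri07} uses only such a slicing, together with a homomorphism whose argument on $\mathcal Q(\phi)$ is uniformly close to $\pi\phi$. Applied to $Z^V_z$, it gives a pre-stability condition $\sigma^V_z$ within distance $2\eta$ of $\mathcal Q$.

Let $E_I$ be the part of $E$ with $\sigma_z^V$-phases in an interval $I$. If $(x,x+1]$ contains the $4\eta$-neighbourhood of $I$, the long exact sequences show that
\begin{equation}\label{eq:subq}
\Phi(E_I)\text{ is a subquotient of }\cH^0(\Phi E)\text{ in the heart }\cP_z(x,x+1].
\end{equation}
This gives the comparison of phases, and hence \eqref{L}.

By (R) and Theorem~\ref{thm:CF}, we have $m_z(\pi_*(Q\otimes E))\le C_Q\,m_z(\Phi E)$ for each $Q$. If $E$ is semistable, then $m_z(\Phi E)\le2|Z^V_z(E)|$. This proves the bound on $Z^\kappa_z$. The support property follows, because the $Z_z^\kappa$ span $\Hom(\Lambda,\CC)$. Finally, if $z'$ is close to $z$ in the hyperbolic metric, then $\sigma^V_{z'}$ is a small deformation of $\sigma^V_z$ by Theorem~\ref{thm:CF}, \eqref{eq:cauchy} and (D3).
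\end{proof}

We call $\kappa$ \emph{$\pi$-trivial} if $\chi(\kappa\otimes F)=0$ for all $F\in\Dpi$. The following lemma says that such classes become negligible at large volume. Its proof adapts Serre's general position argument for splitting projective modules.

\begin{lemma}\label{lem:trivial}
Uniformly in $\sigma^V_z$-semistable objects $E$, the following hold as $a\to\infty$.
\begin{enumerate}
\item If $\kappa$ is real, then $\Im\bigl(Z^\kappa_z(E)/Z^V_z(E)\bigr)\to0$.
\item If $\kappa$ is $\pi$-trivial, then $Z^\kappa_z(E)/Z^V_z(E)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v(\kappa)$ for the ratio. If $P$ is admissible, then by (R) the phases of $\pi_*(P\otimes E)$ are within $O(1/a)$ of the phase of $E$. Thus $\Im v(P)\to0$, and $\Re v(P)\ge0$ for large $a$. This proves (1). By \eqref{eq:cauchy}, we also have $v(P\otimes H^k)-v(P)\to0$ for fixed $k$.

For (2) we may assume that $\kappa=[P]-[P']$ with $P,P'$ admissible. By Serre duality $\kappa^\vee$ is $\pi$-trivial as well. So at every point $p\in\PP^\ell$, each simple module has the same multiplicity in the tops of $\Psi(P)$ and $\Psi(P')$. Choose $k$ such that $\pi_*\mathcal Hom(P,P')(k)$ is globally generated, and for $s\ge1$ consider maps
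\[
(P\otimes H^{-k})^{\oplus s}\longrightarrow P'^{\oplus(s+\ell)}.
\]
Such a map is split injective near $p$ exactly when it is injective on the tops at $p$. Every map between the tops is induced by a global map, so this open condition fails in codimension at least $\ell+1$. A general map is therefore split injective near every point of $\PP^\ell$, and its cokernel is admissible. It follows that
\[
(s+\ell)\,\Re v(P')\ge s\,\Re v(P)-o(1).
\]
The same holds with $P$ and $P'$ exchanged. Since $s$ is arbitrary and $v(P),v(P')$ are bounded, $v(\kappa)\to0$.
\end{proof}

\section{Fibres of dimension at most two}

From now on we assume that the fibres of $\pi$ have dimension at most two, that $V$ is relatively globally generated, and that $\cO_X$ is a summand of $V$. Let $n=\dim X$, let $r$ be the rank of $V$, and let $\mathsf e\in\End(V)$ be the projection onto $\cO_X$.

Choose $k$ such that $\pi_*V(k)$ is globally generated. As in \cite{CIK18}, the sections of $V\otimes H^k$ define a closed immersion
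\begin{equation}\label{eq:gr}
X\hookrightarrow\Gr\times\PP^\ell
\end{equation}
into the product of a Grassmannian and the base. Indeed, if a subscheme $\xi$ of length two were contracted, the image $N$ of $\pi_*V\to V|_\xi$ would be an $\cA$-submodule with $N\otimes_\CC\cO_\xi\cong V|_\xi$. This would give $\Phi(\cO_\xi)\cong\Phi(\cO_x)^{\oplus2}$ for $x\in\xi$, which is impossible. We can therefore fix a very ample line bundle $A$ of the form $\det V\otimes H^{k'}$. We define
\[
\theta=[V]-r[\cO_X],\qquad\rho=\bigl([\cO_X]-[A^{-1}]\bigr)^2 .
\]

We will twice use the following standard observation; compare \cite{KV04}. For a morphism between projective schemes, a general hypersurface of large degree $k$ contains no positive-dimensional component of any fibre. Indeed, containing a given component imposes at least $k+1$ conditions.

\subsection{The two ends of the path}
We call a stability condition on $\Dpi$ \emph{geometric} if all skyscraper sheaves are stable of phase one. The first lemma is Bridgeland's argument for surfaces \cite[Section~10]{Bri08}.

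\begin{lemma}\label{lem:geom}
A geometric stability condition on $\Dpi$ is determined by its central charge. Being geometric is preserved along any path on which $\Im Z$ changes only by positive factors.
\end{lemma}
\begin{proof}
Let $E\in\cP(0,1]$ be stable and not a skyscraper sheaf. By stability and Serre duality, $\Hom(E,\cO_x[j])=0$ unless $0\le j\le n-1$. If $E$ has phase one, this group also vanishes for $j=0$. The support of $E$ has codimension at least $n-2$. So, by the acyclicity lemma, $E$ has cohomology sheaves only in degrees $-1$ and $0$, and only in degree $-1$ if its phase is one.

Thus $\cP(0,1]$ is the tilt of the sheaves in $\Dpi$ at a torsion pair $(\mathcal T,\mathcal F)$. A sheaf in $\mathcal T$ with $\Im Z=0$ is zero-dimensional. Let $(\mathcal T',\mathcal F')$ come from a second geometric stability condition with the same central charge. A sheaf in $\mathcal T\cap\mathcal F'$ has $\Im Z=0$, so it is zero-dimensional, lies in $\mathcal T'$, and vanishes. Hence $\mathcal T\subset\mathcal T'$, and equality holds by symmetry.

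For the second statement, take two points of the path at a small distance $e$, and let $E$ lie in the heart of the first. The parts of $E$ with phases $>1$ and $\le0$ for the second have phases in $(1-e,1]$ and $(0,e]$ for the first. The sign of $\Im Z$ forces both to vanish. So $\cP(0,1]$ is constant, and therefore so is $\cP(1)$.
\end{proof}

We begin on the algebraic side. Fix a small $\varepsilon>0$, independent of $z$. By Theorem~\ref{thm:exist} and (D1), there is a small deformation $\sigma^\theta_z$ of $\sigma^V_z$, within distance $1/10$, with central charge
\[
W_0=Z_z^V-i\varepsilon Z_z^\theta .
\]
We may assume that the $\sigma^V_z$-mass of a $\sigma_z^\theta$-semistable object $E$ is at most $2|W_0(E)|$. For large $a$, the stability condition $\sigma^\theta_z$ satisfies \eqref{L}.

Its restriction to $\Dpi$ is geometric. Indeed, $Z^V_z$ is real on $\Dpi$, so the objects of $\Dpi$ with $\sigma^V_z$-phases in $(0,2)$ are exactly the $\cA$-modules of finite length. Any subobject violating the stability of $\cO_x$ is therefore a nonzero proper submodule $I\subset V|_x$. The module $V|_x$ is generated by the line $\mathsf eV|_x$, so $\mathsf eI=0$. Then $W_0(I)=(-1+i\varepsilon)\dim I$, which has phase less than one.

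On the geometric side we need a stability condition in $\Stab^\dagger(X)$ whose imaginary part on $\Dpi$ is exactly a multiple of $\chi(\theta\otimes-)$. Consider the embedding given by $A$, with normal bundle $\mathcal N$. For rational $t\gg0$, the stability condition $\sigma^X_{it}$ has central charge $-\int_Xe^{-itA}\td(\mathcal N)^{-1}\ch$. We write $m_t$ for its mass.

\begin{lemma}\label{lem:scaled}
For every algebraic class $\gamma$ of codimension $j$ there is a constant $C$ such that, for $t\gg0$ and all $E$,
\[
\Bigl|\int_X\gamma\,e^{-itA}\ch(E)\Bigr|\le C\,t^{-j}m_t(E).
\]
\end{lemma}
\begin{proof}
We use descending induction on $j$. We may take $\gamma=\ch_j(U)$ for a vector bundle $U$. A general complete intersection of large degrees in the flag bundle of $U$ gives a smooth finite flat cover $p\colon X'\to X$ on which $U$ has a filtration by line bundles. So it suffices to treat $\gamma=p_*(c_1(N)^j)$ for a line bundle $N$ on $X'$.

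Choose $c$ such that $p^*A^c\otimes N$ and $p^*A^c\otimes N^{-1}$ are globally generated. They map $X'$ to a product of two projective spaces. Fix a left resolution of $\cO(1,0)$ by sums of bundles $\cO(-q,-q)$, and pull it back along the composite of this map with the coordinatewise $k$-th power map. After twisting and pushing forward, we obtain a resolution of $p_*N^k$ by sums of bundles $p_*\cO_{X'}\otimes A^{-(2q+1)ck}$, with multiplicities independent of $k$.

The bundle $p_*N^k$ is a summand of the truncation of this resolution at length $n+1$. Also, $p_*\cO_{X'}$ is a summand of a fixed complex of sums of powers of $A$. Theorem~\ref{thm:CF} now gives
\[
m_t(E\otimes p_*N^k)\le C\,m_t(E)\qquad\text{for }1\le k\le t.
\]
The central charge of $E\otimes p_*N^k$ is a polynomial in $k$ of degree at most $n$, so its $j$-th coefficient is $O(t^{-j}m_t(E))$. By Grothendieck--Riemann--Roch, this coefficient is $-\int_X\gamma'e^{-itA}\ch(E)$, where $\gamma'$ equals $\gamma/j!$ plus classes of higher codimension. The induction hypothesis applies to those.
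\end{proof}

\begin{proposition}\label{prop:tau}
There is $\beta>0$ with the following property. For every $\mu>0$, some $\tau\in\Stab^\dagger(X)$ satisfies \eqref{L}, is geometric on $\Dpi$, and has central charge $-\chi(\kappa_\mu\otimes-)$ on $\Dpi$, where
\[
\kappa_\mu=[V]-\beta\rho-i\mu\theta .
\]
\end{proposition}
\begin{proof}
Put $\Gamma=\ch(V)\td(X)/r$, and let $\Gamma'$ be the codimension two part of $\ch(\theta)\td(X)-A\Gamma$. By Lemma~\ref{lem:scaled}, the central charge
\[
Z'=-\int_Xe^{-itA}(\Gamma-it\Gamma')\ch
\]
differs from that of $\sigma^X_{it}$ by $O(m_t/t)$. Let $\tau'$ be the corresponding small deformation.

Each of $H$ and $H^{-1}$ is a summand of a complex of sums of powers of $A$ in degrees $\le0$. So twisting by $H$ changes phases by $O(1/t)$, and $\tau'$ satisfies \eqref{L} for large $t$.

Suppose that some $\cO_x$ became strictly semistable along the deformation. A stable factor $F$ would have central charge of modulus less than one, and $m_t(F)\le2$. By Lemma~\ref{lem:scaled} and integrality, for large $t$ the class of $F$ is numerically an integer multiple of $[\cO_x]$. This is a contradiction, so points are $\tau'$-stable.

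For $F\in\Dpi$, the class $\ch(F)$ pairs to zero with multiples of $H$ and with classes of codimension at least three. Hence
\[
rZ'(F)=-\chi\bigl(([V]-\tfrac12rt^2\rho-irt\,\theta)\otimes F\bigr).
\]
Fix a large $t$ and put $\beta=rt^2/2$. We obtain $\tau$ from $\tau'$ by rescaling the real and imaginary parts of the central charge. This preserves the component, and it preserves \eqref{L} after decreasing the constant.
\end{proof}

\subsection{A positivity estimate}
The following inequality concerns all semistable objects, whatever their support. We fix $\beta$ as in Proposition~\ref{prop:tau}.

\begin{proposition}\label{prop:key}
There is $\mu>0$ such that, for $a\gg0$, every $\sigma_z^\theta$-semistable object $E$ satisfies
\[
\Re\bigl(Z_z^{\kappa_\mu}(E)/W_0(E)\bigr)\ge\tfrac12 .
\]
\end{proposition}
\begin{proof}
Given $E$, we act on $\sigma_z,\sigma^V_z,\sigma_z^\theta$ by the same element of $\CC$, so that $E$ has phase zero and $W_0(E)=1$. We rescale all the $Z^\kappa_z$ accordingly and omit $z$. In this proof, \emph{the heart} of $\sigma^V$ or of $\sigma_z$ means $\cP(-\frac12,\frac12]$, and $\cH^j$ is the corresponding cohomology.

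\smallskip\noindent\emph{Step 1: the phases concentrate.}
Let $K\subset E$ be a subobject in the heart of $\sigma^V$. It is an extension of $E$ by $(E/K)[-1]$, so its $\sigma^\theta$-phases lie in $(-1,0]$. Thus
\begin{equation}\label{eq:sub}
\Im W_0(K)=\Im Z^V(K)-\varepsilon\Re Z^\theta(K)\le0 .
\end{equation}
Let $E_j$ be the $\sigma^V$-HN factors of $E$, and write $Z^V(E_j)=m_je^{i\alpha_j}$ with $\alpha_1>\alpha_2>\cdots$ and $|\alpha_j|\le\pi/10$. By Lemma~\ref{lem:trivial}(1), we have $Z^\theta(E_j)=(\theta_j+o(m_j))e^{i\alpha_j}$ with $\theta_j$ real. By \eqref{eq:sub}, the partial sums of the numbers
\[
\Im W_0(E_j)=m_j\sin\alpha_j-\varepsilon\theta_j\cos\alpha_j+o(m_j)
\]
are non-positive, and their total is zero. Summation by parts against the decreasing sequence $\tan\alpha_j$ gives
\begin{equation}\label{eq:var}
\sum_jm_j\sin^2\alpha_j\le\varepsilon\,\Im Z^\theta(E)+o(1),
\end{equation}
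uniformly in $E$ as $a\to\infty$. On the other hand,
\[
\Re Z^{\kappa_\mu}(E)=\Re Z^V(E)-\beta\,\Re Z^\rho(E)+\mu\,\Im Z^\theta(E),
\]
and the first two terms are bounded.

Suppose that the proposition is false. For $\mu=1,2,\dots$ choose a counterexample $E_\mu$, with $a=a_\mu$ tending to infinity so fast that $\mu$ times the error in \eqref{eq:var} tends to zero. Then $\mu\,\Im Z^\theta(E_\mu)$ is bounded and has non-negative lower limit. So the left side of \eqref{eq:var} tends to zero. Since $W_0(E_\mu)=1$, it follows that $Z^\theta(E_\mu)\to0$. We take all limits along a non-principal ultrafilter, and put $v(\kappa)=\lim Z^\kappa(E_\mu)$. Then
\begin{equation}\label{eq:v}
v(V)=1,\qquad v(\theta)=0,\qquad\Re v(\rho)\ge1/(2\beta),
\end{equation}
and $v$ vanishes on $\pi$-trivial classes by Lemma~\ref{lem:trivial}(2). We will show that $v(\rho)\le0$.

\smallskip\noindent\emph{Step 2: passage to the limit.}
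Call a sequence of objects on $X$ or on $\PP^\ell$, indexed by $\mu$, \emph{concentrated} if its phases and masses are bounded and the sum of $|\Im Z|$ over its HN factors tends to zero. On $X$ this refers to $\sigma^V$. Concentrated sequences are closed under shifts, cones, summands and HN truncations.

Twisting on $\PP^\ell$ preserves them by Theorem~\ref{thm:CF}, and $\Phi$ preserves them by Theorem~\ref{thm:exist}. Conversely, $F$ is concentrated whenever $\Phi F$ is. To see this, apply \eqref{eq:subq} to the intervals $[j-\frac14,j+\frac14]$ and $[j+e,j+1-e]$, for integers $j$ and arbitrary $e>0$. The sequence $E=(E_\mu)$ is concentrated by Step~1. By (R), so is $Q\otimes E$ for every fixed $Q\in\Db(X)$.

Consider the sequences in the hearts on $\PP^\ell$ for which $\Re Z$ is bounded. They form an abelian category. Let $\cB$ be its quotient by the Serre subcategory where $\lim\Re Z=0$. The function $\dim=\lim\Re Z$ is additive on $\cB$, and positive on nonzero objects. For a concentrated sequence $F$ on $X$, put
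\[
h^j(F)=\bigl(\cH^j\pi_*F_\mu\bigr)_\mu\in\cB .
\]
This is a cohomological functor, and $v(Q)=\sum_j(-1)^j\dim h^j(Q\otimes E)$.

If $F$ lies in the heart of $\sigma^V$, then $h^j(V\otimes F)=0$ for $j\neq0$, because the factors of $F$ with phases near $\pm\frac12$ have mass tending to zero. Hence $F\mapsto h^0(V\otimes F)$ is exact on concentrated sequences in the heart, and in general $h^0(V\otimes F)=h^0(V\otimes\cH^0F)$. By (R), we also have $h^j(P\otimes E)=0$ for admissible $P$ and $j\ne0$.

Put $\mathsf M=h^0(V\otimes E)$. For an object $I\in\cB$ on which the idempotent $\mathsf e$ acts, put
\[
\theta(I)=\dim I-r\dim\mathsf eI.
\]
Then $\dim\mathsf M=1$ and $\theta(\mathsf M)=0$. The limit of \eqref{eq:sub} is
\begin{equation}\label{eq:ss}
\theta\bigl(h^0(V\otimes K)\bigr)\ge0\quad\text{for every concentrated sequence of subobjects }K\subset E .
\end{equation}

\smallskip\noindent\emph{Step 3: localisation.}
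Let $Y$ be the intersection of two general members of $|A^k|$, with $k$ large. Then $Y$ is finite over $\PP^\ell$. Call a form $g$ of positive degree \emph{good} if the following hold over $U=\{g\ne0\}$: the bundles $\cO(1)|_U$ and $A|_{Y_U}$ are trivial, and $V|_{Y_U}$ is trivialised by $r$ sections of $V$ on $X_U$. By choosing very general sections, we can find a good form which is nonzero at any prescribed countable set of points. Hence a maximal family of good forms whose hypersurfaces all meet properly is uncountable.

Let $g_1,\dots,g_s$ belong to this family. At each point at most $\ell$ of them vanish. So the map
\[
\cO^{\oplus s}\to\bigoplus_j\cO(\deg g_j)\oplus\cO^{\oplus\ell},
\]
given by $\mathrm{diag}(g_j)$ and a Vandermonde matrix, is the inclusion of a subbundle. Pull it back, tensor with $V\otimes H^q\otimes E$, and apply $h^0$. The result is injective, since the cokernel of the map of bundles is admissible. It follows that the kernels of the $g_j$ on $h^0(V\otimes H^q\otimes E)$ have total dimension at most $\ell$.

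Therefore some good $g$ acts injectively for every $q\in\mathbb Z$. These objects all have dimension one, so $g$ acts invertibly. By (R), it acts invertibly on all $h^j(Q\otimes E)$. Morphisms between the objects $Q$ defined only over $X_U$ thus induce morphisms in $\cB$. In particular, $\mathsf M$ is a module over $R=\End(V|_{X_U})$.

\smallskip\noindent\emph{Step 4: quotients and submodules supported on $Y$.}
Let $Q$ be $\cO_Y$ or its dual $\cO_Y^\vee=\cO_Y\otimes A^{2k}[-2]$. Put
\[
\mathsf N_0=h^0(Q\otimes E),\qquad\mathsf N=h^0(V\otimes Q\otimes E).
\]
The ring $S=\cO(Y_U)$ acts on $\mathsf N_0$. The trivialising sections identify $\mathsf N$ with $\mathsf N_0^{\oplus r}$, so $\theta(\mathsf N)=0$. We claim that
\begin{equation}\label{eq:claim}
\text{every $R$-submodule $I\subset\mathsf N$ with $\theta(I)\le0$ is preserved by $\End(V|_{Y_U})$.}
\end{equation}
Indeed, a section of $V$ on $X_U$ defines an element of $R$ and so maps $I_0=\mathsf eI\subset\mathsf N_0$ into $I$. The trivialising sections give $I\supset I_0^{\oplus r}$, and equality holds because $\theta(I)\le0$. Hence $I_0$ is preserved by the coordinates, in this trivialisation, of every section of $V$ on $X_U$. These coordinates generate $S$, because \eqref{eq:gr} is a closed immersion. This proves \eqref{eq:claim}.

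Take $Q=\cO_Y$, and let $I$ be the image of $\mathsf M\to\mathsf N$. Applying \eqref{eq:ss} to the kernel of $E\to\cH^0(\cO_Y\otimes E)$ gives $\theta(I)\le0$. As $Y$ is finite over the base, $\Psi(V\otimes\cO_Y)$ is a sheaf. So (R) shows that $h^j(\cO_Y\otimes E)=0$ for $j>0$, and that $\mathsf N$ is the sum of the images of $\mathsf M$ under finitely many maps $V\to V|_Y$ over $X_U$. Each such map is the restriction map followed by an element of $\End(V|_{Y_U})$. By \eqref{eq:claim}, $I=\mathsf N$.

Now take $Q=\cO_Y^\vee$, and let $I$ be the kernel of $\mathsf N\to\mathsf M$. Applying \eqref{eq:ss} to the image of $\cH^0(\cO_Y^\vee\otimes E)\to E$ gives $\theta(I)\le0$. The dual part of (R) shows that $h^j(\cO_Y^\vee\otimes E)=0$ for $j<0$, and that $\mathsf N$ embeds in a finite sum of copies of $\mathsf M$. Each component of this embedding is an element of $\End(V|_{Y_U})$ followed by $\mathsf N\to\mathsf M$. By \eqref{eq:claim}, $I=0$.

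In both cases $\dim\mathsf N_0\le1/r$. Over $U$ we have $\cO_Y^\vee\cong\cO_Y[-2]$. Thus $h^j(\cO_Y\otimes E)$ vanishes unless $-2\le j\le0$, and
\[
v(\cO_Y)\le\dim h^0(\cO_Y\otimes E)+\dim h^{-2}(\cO_Y\otimes E)\le2/r .
\]
Finally, $[\cO_Y]-k^2\rho$ is divisible by $([\cO_X]-[A^{-1}])^3$, so it is $\pi$-trivial. We conclude that $k^2v(\rho)\le2/r$ for all large $k$. This contradicts \eqref{eq:v}.
\end{proof}

\subsection{The distinguished component}
We can now join the two ends.

\begin{theorem}\label{thm:main}
Let $\pi\colon X\to\PP^\ell$ have fibres of dimension at most two. Let $V$ be a relatively globally generated relative tilting bundle with $\cO_X$ as a direct summand. Then $\sigma^V_z\in\Stab^\dagger(X)$ for $a\gg0$.
\end{theorem}
\begin{proof}
Choose $\mu$ by Proposition~\ref{prop:key}, and then $\tau$ by Proposition~\ref{prop:tau}. After decreasing the constant $c$ in \eqref{L} for $\tau$, we can choose $\lambda\in\QQ(i)$ with argument $\pi c$. Then $w=\lambda/(1-\lambda)$ has positive imaginary part. Applying Proposition~\ref{prop:raise} $N$ times gives $\tau_N\in\Stab^\dagger(X)$, which satisfies \eqref{L} and agrees with $\tau$ on $\Dpi$. Put $z=Nw$. By Theorem~\ref{thm:exist}, it suffices to connect $\sigma^V_z$ to $\tau_N$ for large $N$.

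Consider the closed symmetric convex hull of the classes $[E]/|Z^V_z(E)|$ of $\sigma^V_z$-semistable objects. Let $\|\cdot\|$ be the Euclidean norm given by the ellipsoid of least volume containing it. Then $\|E\|$ is at most the $\sigma^V_z$-mass of $E$. By John's theorem, a functional bounded by $C|Z^V_z|$ on semistable objects has norm at most $C\sqrt{\operatorname{rk}\Lambda}$. All constants below are independent of $N$.

Put $W_1=Z_z^{\kappa_\mu}$ and $W_s=(1-s)W_0+sW_1$. By Proposition~\ref{prop:key}, the form
\[
\Re\bigl(W_1\overline{W_0}\bigr)-\tfrac18\|\cdot\|^2
\]
is non-negative on $\sigma^\theta_z$-semistable objects. For $s\in[0,1]$ we have
\[
\Re\bigl(W_1\overline{W_0}\bigr)\le2|W_s|\max(|W_0|,|W_1|)\le C|W_s|\,\|\cdot\| .
\]
So (D2) lifts the segment $W_s$, and $\|E\|\le8C|W_s(E)|$ for all semistable objects along it. Together with the deformation from $\sigma^V_z$ to $\sigma^\theta_z$, this gives a path from $\sigma_z^V$ along which the support property holds uniformly.

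By \eqref{eq:cauchy}, twisting by $H$ changes the central charges on this path by functionals of norm $o(1)$. Hence the twisted central charges lift to a path of small deformations. By (D3), this lift starts at $\sigma^V_z\otimes H$, so it is the twist of our path. Therefore twisting by $H$ changes phases by $o(1)$ everywhere on the path, and \eqref{L} holds.

Write the central charge of $\tau$ as $-\int_{\PP^\ell}\ch(\pi_*(\kappa\otimes-))$ for some $\kappa\in\mathrm K(X)\otimes\CC$. Then $\kappa-\kappa_\mu$ is $\pi$-trivial. The central charge of $\tau_N$ is obtained by inserting the factor
\[
\bigl(1-w(e^h-1)\bigr)^N=e^{-zh}\Bigl(1+\sum_{j\ge2}O(N^{j/2})\,h^j\Bigr).
\]
By \eqref{eq:cauchy} and Lemma~\ref{lem:trivial}(2), it differs from $W_1$ by a functional of norm $o(1)$, which vanishes on $\Dpi$. A last small deformation thus extends our path to a stability condition $\sigma'$ which has the central charge of $\tau_N$ and satisfies \eqref{L}.

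By Lemma~\ref{lem:closed}, the path from $\sigma^\theta_z$ to $\sigma'$ restricts to $\Dpi$. There the imaginary part of the central charge is always a positive multiple of $\chi(\theta\otimes-)$. Lemma~\ref{lem:geom} shows first that $\sigma'$ is geometric on $\Dpi$, and then that it agrees with $\tau_N$ there. By Proposition~\ref{prop:unique}, $\sigma'=\tau_N$.
\end{proof}

\subsection{The McKay correspondence}
We return to the notation of the Introduction. The projective linear group is connected, so it fixes $\sigma_z$ \cite[Theorem~3.5.1]{Pol07}. This is why $\sigma^M_z$ is $G$-invariant. By definition, the $\sigma^G_z$-phases and the central charge of an equivariant object are those of the underlying object on $M$.

\begin{theorem}\label{thm:mckay}
Suppose that $X$ is smooth, that $\Xi$ is an equivalence, and that the fibres of $X\to M/G$ have dimension at most two. Then $\Xi^{-1}(\sigma^G_z)\in\Stab^\dagger(X)$ for $a\gg0$.
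\end{theorem}
\begin{proof}
Embed $M/G$ in $\PP^\ell$ by the chosen line bundle, and let $\pi\colon X\to\PP^\ell$ and $\varpi\colon M\to\PP^\ell$ be the resulting maps. Let $V$ be the pushforward to $X$ of the structure sheaf of the universal family. It is relatively globally generated, and its invariant part is $\cO_X$. We have $\Phi=\varpi_*\circ\Xi$, where we forget the $G$-action. Taking left adjoints gives
\[
\Xi(V^\vee\otimes H^k)=\varpi^*\cO(k)\otimes\CC[G].
\]
These objects generate $\Db([M/G])$, and $\varpi$ is finite. So $V$ is a relative tilting bundle, and $\sigma^V_z\in\Stab^\dagger(X)$ by Theorem~\ref{thm:main}.

It remains to compare $\sigma_z^V$ with $\sigma^G_z$. Apply Theorem~\ref{thm:exist} to $\varpi$ and $\cO_M$. The central charges of $\sigma_z^{\cO_M}$ and $\sigma^M_z$ differ by the ratio of the Todd classes of two projective spaces, which is a power series in $h$ with constant term one. By \eqref{eq:cauchy}, $\sigma_z^{\cO_M}$ has a deformation at distance $o(1)$ with the central charge of $\sigma^M_z$. This deformation and $\sigma^M_z$ both satisfy \eqref{L}, and for both of them all zero-dimensional sheaves have phase one. They are equal by Proposition~\ref{prop:unique}.

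Hence the $\sigma^M_z$-phases of any object $F$ agree with the $\sigma_z$-phases of $\varpi_*F$ up to $o(1)$. So $\Xi^{-1}(\sigma_z^G)$ is at distance $o(1)$ from $\sigma^V_z$. By \eqref{eq:cauchy} again, their central charges differ by $o(|Z^V_z|)$ on $\sigma^V_z$-semistable objects. By (D1) and (D3), $\Xi^{-1}(\sigma^G_z)$ is a small deformation of $\sigma_z^V$.
\end{proof}

\begin{remark}
The essential use of the bound on the fibres is in Step~4 of Proposition~\ref{prop:key}. For fibres of dimension $d$, the same argument bounds the two extreme terms of an alternating sum with $d+1$ terms. When $d=2$ a single term remains, and its sign is known. When $d\ge3$ terms of both signs remain, so a further idea is needed.
\end{remark}

\end{document}
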